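\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{itemsep=0pt,parsep=0pt}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Zn}{\mathbb{Z}/n\mathbb{Z}}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}

\title{Generic Nullity of Generalized Commutators\\ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

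\begin{document}

\maketitle

\begin{abstract}
We determine, over every field, the generic nullity of the operator
\[
L_{\bA}(X)=s_{k+1}(A_1,\ldots,A_k,X)
\]
on $n\times n$ matrices, where $s_{k+1}$ is the standard polynomial and $2\le k\le 2n-2$. In characteristic zero the answer is a formula conjectured by Dixon and Pressman, which was proved by Brassil and Reichstein for even $k$ and by Lin, Tang and Zhao for odd $k$. We show that the formula holds in every odd characteristic. In characteristic $2$ it fails exactly when $k$ is even and $n$ is odd, and the generic nullity is then $k+1$. The proof uses one family of cyclic bidiagonal matrices for both boundary cases $k=2n-3$ and $k=2n-2$, followed by perturbation arguments that increase $n$. It does not assume the results in characteristic zero.
\end{abstract}

\quad\noindent 2020 \textit{Mathematics Subject Classification:} 15A24, 15A54, 05C38

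\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p\ge0$, and let $\Mat_n(K)$ be the algebra of $n\times n$ matrices over $K$, with identity $I_n$. The standard polynomial in $l$ noncommuting variables is
\[
s_l(X_1,\dots,X_l)=\sum_{\sigma\in S_l}\sgn(\sigma)X_{\sigma(1)}\cdots X_{\sigma(l)}.
\]
A tuple $\bA=(A_1,\dots,A_k)\in\Mat_n(K)^k$ determines the generalized commutator operator
\[
L_{\bA}:\Mat_n(K)\longrightarrow\Mat_n(K),\quad X\longmapsto s_{k+1}(A_1,\dots,A_k,X).
\]
Its \emph{generic nullity} is the dimension of its kernel when the entries of the $A_i$ are independent indeterminates over $K$. If $K$ is infinite, this is the least value of $\dim\ker L_{\bA}$ on $\Mat_n(K)^k$, and it is attained on a nonempty Zariski-open set.

For $k=1$ the kernel is the centralizer of $A_1$, and the generic nullity is $n$. The Amitsur--Levitzki theorem \cite{AL} states that, over any field, $s_l$ vanishes on $\Mat_n(K)$ for $l\ge2n$. Hence $L_{\bA}=0$ for $k\ge2n-1$. For the values of $k$ in between, Dixon and Pressman proposed the following formula and proved that it is a lower bound.

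\begin{conjecture}[Dixon, Pressman \cite{DP}]\label{conj}
For $K=\mathbb{R}$ and $2\le k\le 2n-2$, the generic nullity of $L_{\bA}$ is $k$ if $k$ is even, $k+1$ if $k$ is odd and $n$ is even, and $k+2$ if $k$ and $n$ are odd.
\end{conjecture}

Brassil and Reichstein \cite[Theorem 1.2]{BR} proved the formula for $k=2r$ over infinite fields whose characteristic does not divide $2(2r+1)r!$. For a fixed prime $p$, this requires $p$ to be odd and $k<2p$. Lin, Tang and Zhao \cite{LTZ} recently proved the formula for odd $k$ in characteristic zero, which completed the proof of the conjecture. Their argument divides by $k+2$ and uses the nonvanishing of counts such as $(2n-1)(n-3)!$. In this paper we remove all conditions on the characteristic. One new family of cases appears.

\begin{theorem}\label{thm:main}
Let $K$ be a field of any characteristic $p\ge0$, and let $n\ge2$ and $2\le k\le2n-2$. The generic nullity of $L_{\bA}$ on $\Mat_n(K)$ equals
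\begin{equation}\label{eq:main}
\begin{cases}
k,&k~\text{even},~\text{and}~n~\text{even or}~p\ne2,\\
k+1,&k~\text{even},~n~\text{odd},~p=2,\\
k+1,&k~\text{odd},~n~\text{even},\\
k+2,&k~\text{odd},~n~\text{odd}.
\end{cases}
\end{equation}
\end{theorem}

Thus the Dixon--Pressman formula is true in every characteristic other than $2$, and in characteristic $2$ it is false precisely for $k$ even and $n$ odd.

We outline the proof. We speak of the \emph{alternating case} when $k$ is odd or $p=2$, because the trace form of $L_{\bA}$ is then alternating. It is easy to show that \eqref{eq:main} is a lower bound for the nullity, so the task is to find one tuple attaining it, called a \emph{good} tuple. There are three steps.

\begin{enumerate}[label=\textup{(\roman*)}]
\item A good tuple exists for $(k,n)$ when $k\in\{2n-3,2n-2\}$.
\item For these $k$, in the alternating case, a good tuple exists for $(k,n+1)$.
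\item A good tuple for $(k,n)$ yields one for $(k,n+2)$ in the alternating case, and one for $(k,n+1)$ otherwise.
\end{enumerate}

This plan follows the one used in \cite{LTZ} for odd $k$. From that paper we also take the use of the trace form, the perturbation for the passage from $n$ to $n+2$, and an explicit tuple for $(k,n)=(3,4)$. The translation into Eulerian paths is due to Swan \cite{Swan}, and a grading of matrices modulo $n$ was used in \cite{BR}.

The main new ingredient is the family of tuples in step (i). Its members lie in the span of the loops and the edges of a directed $n$-cycle. For them the trace form is block triangular, and the signed counts of Eulerian circuits that matter are all $0$, $\pm1$ or $\pm2$. The determinant of each main diagonal block is a sum of two products, and we show that these products do not cancel in any characteristic, apart from the one block where parity forces them to. In step (ii), for odd $n$, the same family locates the additional kernel vector well enough to remove it by a perturbation.

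\section{Algebraic and graph-theoretic preliminaries}

The entries of the matrix of $L_{\bA}$ are polynomials over $\mathbb{Z}$ in the entries of $\bA$, so the generic nullity depends only on $k$, $n$ and $p$. \emph{We therefore assume from now on that $K$ is infinite}, and that $2\le k\le2n-2$. We will often use that finitely many nonempty Zariski-open subsets of an affine space over $K$ have a common point.

\subsection{The trace form}

Put
\[
w_{\bA}(X,Y)=\tr\left(XL_{\bA}(Y)\right).
\]
The pairing $\tr(XY)$ is nondegenerate, so $\rank w_{\bA}=\rank L_{\bA}$. Note that we are in the alternating case if and only if $(-1)^k=-1$ in $K$.

\begin{proposition}\label{prop:alt}
In the alternating case, $w_{\bA}(X,X)=0$ for all $X$.
\end{proposition}

\begin{proof}
Write $(Z_0,\dots,Z_{k+1})=(X,A_1,\dots,A_k,Y)$. Then $w_{\bA}(X,Y)$ is the sum of the terms $\sgn(\sigma)\tr(Z_{\sigma(0)}\cdots Z_{\sigma(k+1)})$ over the permutations $\sigma$ with $\sigma(0)=0$. Rotating the word by one place multiplies such a term by $(-1)^{k+1}=1$. Hence we may regard the sum as running over the cyclic orders of $\{0,\dots,k+1\}$. Exchanging the labels $0$ and $k+1$ is an involution on cyclic orders, and it has no fixed point because $k+2\ge3$. If $X=Y$, the two terms in each orbit cancel.
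\end{proof}

Set
\[
\kappa=\begin{cases}k,&k~\text{even},\\k+1,&k~\text{odd},\end{cases}
\qquad
\varepsilon_n=\begin{cases}1,&\text{in the alternating case with}~n~\text{odd},\\0,&\text{otherwise}.\end{cases}
\]
Then $\kappa$ is even, and the number in \eqref{eq:main} is $\kappa+\varepsilon_n$.

\begin{corollary}\label{cor:lower}
Every $\bA\in\Mat_n(K)^k$ satisfies $\dim\ker L_{\bA}\ge\kappa+\varepsilon_n$. In the alternating case, $\dim\ker L_{\bA}\equiv n\pmod2$.
\end{corollary}

\begin{proof}
An alternating form has even rank in every characteristic, which gives the congruence. It suffices to prove the inequality for generic $\bA$. The kernel contains $A_1,\dots,A_k$. For odd $k$ it also contains $I_n$, since $L_{\bA}(I_n)=\sum_{j=0}^k(-1)^js_k(\bA)=0$. These $\kappa$ matrices are generically independent, as $\kappa\le 2n-2\le n^2$. When $\varepsilon_n=1$, the congruence gives one more dimension.
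\end{proof}

\begin{definition}
A tuple $\bA\in\Mat_n(K)^k$ is \emph{good} for $(k,n)$ if $\dim\ker L_{\bA}=\kappa+\varepsilon_n$.
\end{definition}

By Corollary \ref{cor:lower}, being good is a Zariski-open condition.

\subsection{Eulerian circuits on a cycle with loops}

Index rows and columns by $\Zn$, and view the matrix unit $E_{a,b}$ as a directed edge $a\to b$. If $X_1,\dots,X_l$ are matrix units, then the $(a,b)$ entry of $s_l(X_1,\dots,X_l)$ is the signed count of the Eulerian paths from $a$ to $b$ in the graph with edges $X_1,\dots,X_l$. Here the sign of a path is that of the order in which it uses the edges. Consequently, if $X$, $Y$ and all the $A_i$ are matrix units, then $w_{\bA}(X,Y)$ is the signed count of the Eulerian circuits that begin with the edge $X$.

The spaces
\[
\mathcal{M}_q=\Span\{E_{a,a+q}\mid a\in\Zn\}
\]
form a $\Zn$-grading of $\Mat_n(K)$, and the trace vanishes in nonzero degrees. We call $E_{a,a}$ a \emph{loop}, $e_a=E_{a,a+1}$ a \emph{step}, and any other matrix unit a \emph{chord}.

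Fix distinct vertices $j,\ j+1,\ x$, and order the vertices by
\begin{equation}\label{eq:order}
j+1<j+2<\dots<j+n=j.
\end{equation}
For $\Omega\subseteq\Zn$, let $\Omega_-$ and $\Omega_+$ be the sets of elements of $\Omega$ that come before and after $x$, respectively. Let $\Gamma(j,x,\Omega)$ be the graph consisting of all steps except $e_j$, a loop at each vertex outside $\Omega$, and the two chords $E_{j,x}$ and $E_{x,j+1}$.

\begin{lemma}\label{lem:count}
Let $\lambda$ and $\mu$ be the signed counts of the Eulerian circuits of $\Gamma(j,x,\Omega)$ that begin with $E_{j,x}$ and with $E_{x,j+1}$, respectively. If $x\in\Omega$, then $\lambda=\pm1$ and $\mu=\pm1$. If $x\notin\Omega$, then
\[
\lambda=\begin{cases}\pm2,&|\Omega_-|~\text{odd},\\0,&|\Omega_-|~\text{even},\end{cases}
\qquad
\mu=\begin{cases}\pm2,&|\Omega_+|~\text{odd},\\0,&|\Omega_+|~\text{even}.\end{cases}
\]
\end{lemma}

\begin{proof}
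Apart from a possible loop at $x$, the graph consists of the two circuits
\[
C_-:x\to j+1\to\dots\to x,\qquad C_+:x\to x+1\to\dots\to j\to x,
\]
with their loops included. They meet only at $x$. Each vertex of $C_\pm$ other than $x$ contributes two edges if it has a loop and one if it does not. So the number of edges of $C_\pm$ is congruent to $1+|\Omega_\pm|$ modulo $2$.

A circuit beginning with $E_{j,x}$ must traverse $C_-$ and then the rest of $C_+$. If $x\in\Omega$, this determines it. Otherwise the loop at $x$ can be placed just before or just after $C_-$. These two circuits have the same sign if $C_-$ has an even number of edges, and opposite signs if not. Likewise, a circuit beginning with $E_{x,j+1}$ completes $C_-$ and then traverses $C_+$, and the loop at $x$ comes just before or just after $C_+$.
\end{proof}

We will use these counts through the following observation.

\begin{lemma}\label{lem:ratio}
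Let $f$ and $g$ be nonzero alternating $l$-linear forms on $\mathcal{M}_0$, where $l\ge1$. Suppose that at some $l$-tuple exactly one of them vanishes. Then the rational function $f/g$ depends on each of its $l$ arguments.
\end{lemma}

\begin{proof}
The function $f/g$ is invariant under permutations of its arguments. If it were independent of one of them, it would be independent of all of them, and hence a nonzero constant. Then $f$ and $g$ would have the same zeros.
\end{proof}

\subsection{Block embeddings and perturbations}\label{subsec:block}

For $\bA\in\Mat_n(K)^k$, write
\[
P=s_k(A_1,\dots,A_k),\qquad Q=s_{k-1}(A_1,\dots,A_{k-1}).
\]

\begin{lemma}\label{lem:PQ}
On a nonempty Zariski-open subset of $\Mat_n(K)^k$, the matrices $P$ and $Q$ are invertible and linearly independent.
\end{lemma}

\begin{proof}
The conditions are open, so we may realize them separately. Let $1\le l\le2n-2$ and $h=\lfloor l/2\rfloor$. Evaluate $s_l$ at $h$ elements of $\mathcal{M}_1$, $h$ elements of $\mathcal{M}_{-1}$ and, if $l$ is odd, one element of $\mathcal{M}_0$. The result is diagonal. Given $a$, specialize the arguments to $E_{a+i-1,a+i}$ and $E_{a+i,a+i-1}$ for $1\le i\le h$, together with $E_{a+h,a+h}$ if $l$ is odd. As $h\le n-1$, exactly one Eulerian circuit starts at $a$: it goes to $a+h$ and returns. Thus every diagonal entry is a nonzero polynomial, and $\det s_l$ is not identically zero.

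For independence, let $\bA$ consist of the last $k$ terms of the staircase
\[
E_{0,0},\ E_{0,1},\ E_{1,1},\ E_{1,2},\ \dots,\ E_{n-2,n-2},\ E_{n-2,n-1}.
\]
Consecutive terms have a nonzero product only in the given order. So $P=E_{a,n-1}$ and $Q=E_{a,n-2}$ for some $a$.
\end{proof}

Let $d\ge1$, and decompose $\Mat_{n+d}(K)$ into blocks of sizes $n$ and $d$:
\[
\Mat_{n+d}(K)=\begin{pmatrix}\mathcal{X}&\mathcal{U}\\\mathcal{V}&\mathcal{S}\end{pmatrix}.
\]
We identify each of the four subspaces with the space of matrices of the corresponding size. Given a diagonal matrix $\Theta\in\Mat_d(K)$, define $\tilde{\bA}$ by
\[
\tilde A_i=\diag(A_i,0)\quad(i<k),\qquad\tilde A_k=\diag(A_k,\Theta).
\]

\begin{lemma}\label{lem:block}
The operator $L_{\tilde{\bA}}$ preserves the four subspaces. It equals $L_{\bA}$ on $\mathcal{X}$ and $0$ on $\mathcal{S}$. For $U'\in\mathcal{U}$ and $V'\in\mathcal{V}$,
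\[
L_{\tilde{\bA}}(U')=PU'-QU'\Theta,\qquad L_{\tilde{\bA}}(V')=(-1)^kV'P+\Theta V'Q.
\]
\end{lemma}

\begin{proof}
All the $\tilde A_i$ are block diagonal, and $\tilde A_1$ has zero $\mathcal{S}$-block because $k\ge2$. This gives the first two assertions. In a nonzero monomial, $U'$ is either last or followed only by $\tilde A_k$. Similarly, $V'$ is either first or preceded only by $\tilde A_k$. Summing the monomials of each type with their signs gives the formulas.
\end{proof}

Now choose $\mathbf{N}\in(\mathcal{U}\oplus\mathcal{V})^k$, and expand
\[
L_{\tilde{\bA}+t\mathbf{N}}=L_0+tL_1+t^2L_2+\cdots,\qquad L_0=L_{\tilde{\bA}}.
\]
The operator $L_i$ preserves $\mathcal{X}\oplus\mathcal{S}$ and $\mathcal{U}\oplus\mathcal{V}$ when $i$ is even, and maps each into the other when $i$ is odd. Suppose that $L_0$ is invertible on $\mathcal{U}\oplus\mathcal{V}$, and denote the inverse there by $L_0^{-1}$. With $\pi$ the projection onto $\mathcal{S}$, define
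\[
\Psi=\pi\circ(L_2-L_1L_0^{-1}L_1):\ \ker L_{\bA}\oplus\mathcal{S}\longrightarrow\mathcal{S}.
\]

\begin{lemma}\label{lem:perturb}
Under this assumption, there exists $t\in K$ such that
\[
\dim\ker L_{\tilde{\bA}+t\mathbf{N}}\le\dim\ker L_{\bA}+d^2-\rank\Psi.
\]
\end{lemma}

\begin{proof}
Work first over $K(t)$. The diagonal block of $L_{\tilde{\bA}+t\mathbf{N}}$ on $\mathcal{U}\oplus\mathcal{V}$ is invertible. Its Schur complement is an operator $\Sigma(t)$ on $\mathcal{X}\oplus\mathcal{S}$, regular at $t=0$, with
\[
\Sigma(t)=L_0+t^2(L_2-L_1L_0^{-1}L_1)+O(t^3).
\]
Choose $X_i\in\mathcal{X}$ such that the $L_{\bA}(X_i)$ form a basis of the image of $L_{\bA}$. Choose $Z_j\in\ker L_{\bA}\oplus\mathcal{S}$ such that the $\Psi(Z_j)$ form a basis of the image of $\Psi$. The vectors $\Sigma(t)X_i$ and $t^{-2}\Sigma(t)Z_j$ are regular at $t=0$. Their values there are independent: the former give independent vectors of $\mathcal{X}$, and the latter have independent projections to $\mathcal{S}$. Hence the rank of $L_{\tilde{\bA}+t\mathbf{N}}$ over $K(t)$ is at least $2nd+\rank L_{\bA}+\rank\Psi$. Since $K$ is infinite, the same holds for some value $t\in K$.
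\end{proof}

\section{The boundary cases \texorpdfstring{$k=2n-3$ and $k=2n-2$}{k=2n-3 and k=2n-2}}

In this section $k\in\{2n-3,2n-2\}$, so that $\kappa=2n-2$. Since $k\ge2$, the integer $m=k-n$ satisfies $0\le m\le n-2$. Let $\mathcal{H}$ be the affine space of all tuples
\[
\bA=(e_0+B_0,\dots,e_{n-1}+B_{n-1},D_1,\dots,D_m),\qquad B_j,D_i\in\mathcal{M}_0.
\]

\begin{theorem}\label{thm:boundary}
The space $\mathcal{H}$ contains a good tuple.
\end{theorem}

\subsection{The triangular block structure}

Write $\Mat_n(K)=\mathcal{B}\oplus\mathcal{C}$, where
\[
\mathcal{B}=\mathcal{M}_0\oplus\mathcal{M}_1,\qquad\mathcal{C}=\mathcal{M}_2\oplus\dots\oplus\mathcal{M}_{n-1}.
\]
For $J\subseteq\Zn$, let $\bA^J$ be obtained from $\bA\in\mathcal{H}$ by replacing $e_j+B_j$ with $B_j$ for $j\in J$, and with $e_j$ for $j\notin J$. By multilinearity, $w_{\bA}=\sum_Jw_{\bA^J}$.

\begin{lemma}\label{lem:triangular}
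Let $X\in\mathcal{M}_q$ and $Y\in\mathcal{M}_r$, where $2\le q\le n-1$ and $0\le r\le n-1$. Then $w_{\bA}(X,Y)=0$ unless $r\ge2$ and $q+r\in\{n,n+1\}$. In particular, $w_{\bA}(\mathcal{C},\mathcal{B})=0$. If $q+r=n+1$, then
\[
w_{\bA}(X,Y)=\sum_{j\in\Zn}w_{\bA^{\{j\}}}(X,Y).
\]
\end{lemma}

\begin{proof}
We first show that $w_{\bA^J}(X,Y)=0$ for $|J|\ge2$. We may assume that $X$, $Y$ and all the $B_j,D_i$ are matrix units. Suppose the value is nonzero. Then the corresponding graph has an Eulerian circuit. This circuit visits every vertex. Indeed, otherwise all the matrices would lie in a copy of $\Mat_{n-1}(K)$, where $s_{k+1}$ vanishes by the Amitsur--Levitzki theorem, as $k+1\ge2(n-1)$.

The steps $e_j$ with $j\notin J$ divide the vertices into $|J|$ directed paths, some of which may be single vertices. The circuit must leave each path, and it can do so only through $X$ or $Y$. So $|J|=2$, the edge $X$ leads from one path to the other, and $Y$ leads back. Since indegree equals outdegree at every vertex, $X$ goes from the last vertex of one path to the first vertex of the other. Thus $X$ is a step, contrary to $q\ge2$.

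By the grading, the term $J=\emptyset$ vanishes unless $q+r\equiv0\pmod n$, and the terms with $|J|=1$ vanish unless $q+r\equiv1\pmod n$. As $2\le q+r\le2n-2$, these conditions say that $q+r=n$ and $q+r=n+1$, respectively. If $r\le1$, the only possibility left is $r=1$ and $J=\emptyset$. Then $Y$ is a linear combination of entries of $\bA^\emptyset$, so $L_{\bA^\emptyset}(Y)=0$.
\end{proof}

For $2\le q\le n-1$, put $q'=n+1-q$, and let $W_q$ be the restriction of $w_{\bA}$ to $\mathcal{M}_q\times\mathcal{M}_{q'}$. Order the rows of $w_{\bA}$ as $\mathcal{B},\mathcal{M}_2,\dots,\mathcal{M}_{n-1}$ and its columns as $\mathcal{B},\mathcal{M}_{n-1},\dots,\mathcal{M}_2$. By Lemma \ref{lem:triangular}, the resulting matrix is block upper triangular. Therefore
\begin{equation}\label{eq:rank-sum}
\rank w_{\bA}\ge\rank w_{\bA}|_{\mathcal{B}\times\mathcal{B}}+\sum_{q=2}^{n-1}\rank W_q.
\end{equation}

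\subsection{The chord blocks}

\begin{proposition}\label{prop:chord}
Let $2\le q\le n-1$. For generic $\bA\in\mathcal{H}$, we have $\rank W_q\ge n-1$. Moreover, $\rank W_q=n$ unless we are in the alternating case and $q=q'$.
\end{proposition}

\begin{proof}
For $x\notin\{j,j+1\}$, set
\[
\lambda_{j,x}=w_{\bA^{\{j\}}}(E_{j,x},E_{x,j+1}),\qquad\mu_{j,x}=w_{\bA^{\{j\}}}(E_{x,j+1},E_{j,x}).
\]
These are alternating $(m+1)$-linear forms in $D_1,\dots,D_m,B_j$. Let $\Omega$ be a set of $n-m-1$ vertices. If the arguments are the loops at the vertices outside $\Omega$, then the values of these forms are, up to sign, the counts in Lemma \ref{lem:count}. Taking $\Omega\ni x$ shows that both forms are nonzero.

The steps in $\bA^{\{j\}}$ form a path from $j+1$ to $j$. Adding two chords to this path makes indegrees equal to outdegrees only if the chords are $E_{j,x}$ and $E_{x,j+1}$ for some $x$. Use the bases $X_a=E_{a,a+q}$ of $\mathcal{M}_q$ and $Y_b=E_{b+q,b+1}$ of $\mathcal{M}_{q'}$. By Lemma \ref{lem:triangular}, the only nonzero entries of $W_q$ are
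\[
w_{\bA}(X_a,Y_a)=\lambda_{a,a+q},\qquad w_{\bA}(X_a,Y_{a-1})=\mu_{a+q-1,a}.
\]
Deleting row $0$ and column $0$ leaves a triangular matrix with nonzero diagonal. So $\rank W_q\ge n-1$ generically. Furthermore,
\[
\det W_q=\prod_{j\in\Zn}\lambda_{j,j+q}+(-1)^{n-1}\prod_{j\in\Zn}\mu_{j,j+q'}.
\]
Only the two factors with $j=0$ involve $B_0$. If $\det W_q$ vanished identically, then $\lambda_{0,q}/\mu_{0,q'}$ would be independent of $B_0$. By Lemma \ref{lem:ratio}, it is therefore enough to find $\Omega$ at which $\lambda_{0,q}\ne0$ and $\mu_{0,q'}=0$ in $K$.

Here $|\Omega|=1$ for even $k$ and $|\Omega|=2$ for odd $k$. With the vertices ordered as $1<2<\dots<n$, Lemma \ref{lem:count} gives the following values.
\[
\begin{array}{l|c|c|c}
\text{case}&\Omega&\lambda_{0,q}&\mu_{0,q'}\\\hline
k~\text{even},~p\ne2&\{1\}&\pm2&0\\
k~\text{even},~p=2,~q\ne q'&\{q\}&1&0\\
k~\text{odd},~q<q'&\{1,q\}&\pm1&0\\
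k~\text{odd},~q>q'&\{q,n\}&\pm1&0
\end{array}
\]
This covers everything except $q=q'$ in the alternating case.
\end{proof}

\subsection{The bidiagonal block}

\begin{proposition}\label{prop:bidiagonal}
For generic $\bA\in\mathcal{H}$, we have $\rank w_{\bA}|_{\mathcal{B}\times\mathcal{B}}\ge2$.
\end{proposition}

\begin{proof}
Specialize $B_0=tE_{1,1}$, $B_j=0$ for $j\ne0$, and $D_i=E_{i+1,i+1}$ for $1\le i\le m$. Then $w_{\bA}$ has degree at most one in $t$. Let $w'$ be the coefficient of $t$. It is the trace form of a tuple consisting of the path $1\to2\to\dots\to n-1\to0$ and the loops at $1,\dots,m+1$. As $m+1\le n-1$, there is no loop at $0$.

The path is not closed, so $w'(E_{0,0},E_{0,0})=0$. Adding $e_0$ and $E_{0,0}$ produces a cycle with loops at distinct vertices, which has exactly one Eulerian circuit with any given first edge. Hence $w'(E_{0,0},e_0)=\pm1$ and $w'(e_0,E_{0,0})=\pm1$. It follows that the determinant of $w_{\bA}$ on the pair $E_{0,0},e_0$ has $t^2$-coefficient $\pm1$.
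\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
An index with $q=q'$ occurs only for odd $n$, and it is then unique. By \eqref{eq:rank-sum} and Propositions \ref{prop:chord} and \ref{prop:bidiagonal}, a generic $\bA\in\mathcal{H}$ satisfies
\[
\rank L_{\bA}\ge2+n(n-2)-\varepsilon_n=n^2-(\kappa+\varepsilon_n).
\]
By Corollary \ref{cor:lower}, it is good.
\end{proof}

\section{The cases \texorpdfstring{$(2n-3,n+1)$ and $(2n-2,n+1)$}{(2n-3,n+1) and (2n-2,n+1)}}

We keep the assumption $k\in\{2n-3,2n-2\}$ and the notation of the previous section. The block embeddings in this section all have $d=1$ and $\Theta=0$.

\begin{theorem}\label{thm:next}
In the alternating case, a good tuple exists for $(k,n+1)$.
\end{theorem}

For even $n$ the block embedding alone will suffice. For odd $n$ it gives nullity $\kappa+2$, and we must lower this to $\kappa$.

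\subsection{Perturbing two entries}

Let $\alpha\ne\beta$ be positions in the tuple $\bA$, and let $Z\in\Mat_n(K)$. Write $\bA_\alpha$ and $\bA_{\alpha\beta}$ for $\bA$ with the indicated entries deleted, and put
\[
P_\alpha=s_{k-1}(\bA_\alpha),\qquad P_\alpha^Z=s_k(\bA_\alpha,Z),\qquad P_{\alpha\beta}^Z=s_{k-1}(\bA_{\alpha\beta},Z).
\]

\begin{lemma}\label{lem:Phi}
Suppose that $P$ is invertible. Let $\mathbf{N}$ have a column $u\in\mathcal{U}$ in position $\alpha$, a row $v\in\mathcal{V}$ in position $\beta$, and zeros elsewhere. Then $\Psi(Z)=v\,\Phi_{\alpha\beta}(Z)\,u$ for $Z\in\ker L_{\bA}$, where
\begin{equation}\label{eq:Phi}
\Phi_{\alpha\beta}(Z)=\pm P_{\alpha\beta}^Z\pm P_\beta P^{-1}P_\alpha^Z\pm P_\beta^ZP^{-1}P_\alpha,
\end{equation}
with signs depending only on $k$, $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
The matrices $\tilde A_i$ and $Z$ have zero last row and column. So a monomial can contribute to $\mathcal{S}$ only if it begins with an element of $\mathcal{V}$ and ends with an element of $\mathcal{U}$. For $u'\in\mathcal{U}$ and $v'\in\mathcal{V}$, this gives
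\[
\pi L_2(Z)=\pm vP_{\alpha\beta}^Zu,\qquad\pi L_1(u')=\pm vP_\beta u',\qquad\pi L_1(v')=\pm v'P_\alpha u.
\]
In a nonzero monomial of $L_1(Z)$, either $u$ is last or $v$ is first. So $L_1(Z)$ has components $\pm P_\alpha^Zu\in\mathcal{U}$ and $\pm vP_\beta^Z\in\mathcal{V}$. By Lemma \ref{lem:block}, $L_0^{-1}(u')=P^{-1}u'$ and $L_0^{-1}(v')=\pm v'P^{-1}$. Substitute these into the definition of $\Psi$.
\end{proof}

We use \eqref{eq:Phi} to define $\Phi_{\alpha\beta}$ as a linear map on all of $\Mat_n(K)$.

\begin{lemma}\label{lem:detect}
Assume the alternating case, with $n$ odd and $m\ge1$. For generic $\bA\in\mathcal{H}$, the matrix $P$ is invertible, and no nonzero $Z\in\mathcal{C}$ is annihilated by all the maps $\Phi_{\alpha\beta}$.
\end{lemma}

\begin{proof}
The condition is open, so it suffices to verify it for $B_0=\dots=B_{n-1}=0$ and generic $D_1,\dots,D_m$. Let $\beta$ be the position of $D_m$. By the grading, $P$ and $P_\beta$ are diagonal. If the $D_i$ are loops at distinct vertices other than $y$, then the $(y,y)$ entries of both matrices are $\pm1$. So all their diagonal entries are nonzero polynomials in the $D_i$.

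Let $Z=\sum z_{a,x}E_{a,x}\in\mathcal{C}$. Fix a chord $E_{a,x}$, and let $\alpha$ be the position of $e_a$. We compute the $(a+1,x)$ entry of $\Phi_{\alpha\beta}(Z)$. The steps other than $e_a$ form a path from $a+1$ to $a$, so $P_\alpha$ is a multiple of $E_{a+1,a}$. As $x\ne a$, the last term of \eqref{eq:Phi} contributes nothing. Moreover, this path, some loops and one further edge can form an Eulerian path from $a+1$ to $x$ only if that edge is $E_{a,x}$. Hence
\begin{equation}\label{eq:entry}
\Phi_{\alpha\beta}(Z)_{a+1,x}=z_{a,x}\left(\pm f\pm h'\,\frac{g}{h}\right),
\end{equation}
where
\[
f=\bigl(P_{\alpha\beta}^{E_{a,x}}\bigr)_{a+1,x},\quad g=\bigl(P_\alpha^{E_{a,x}}\bigr)_{a+1,x},\quad h=P_{a+1,a+1},\quad h'=(P_\beta)_{a+1,a+1}.
\]
The polynomials $f$ and $h'$ do not involve $D_m$, and $h'\ne0$. We claim that $g/h$ does depend on $D_m$.

Both $g$ and $h$ are alternating $m$-linear forms in $D_1,\dots,D_m$. Evaluate them at the loops outside a set $\Omega$ of size $n-m$, where $2\le n-m\le n-1$. Up to sign, $g$ becomes the count $\mu$ of Lemma \ref{lem:count} with $j=a$. In particular, $g$ is a nonzero form. Also, $h$ becomes $\pm1$ if $a+1\in\Omega$. By Lemma \ref{lem:ratio}, it suffices to find $\Omega$ containing $a+1$ at which $g$ vanishes.

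If $p=2$, any $\Omega$ containing $a+1$ but not $x$ will do. If $p\ne2$, then $k$ is odd, so $|\Omega|=3$ and $n\ge5$. Among the $n-2\ge3$ vertices other than $a+1$ and $x$, two lie on the same side of $x$ in the order \eqref{eq:order}. Let $\Omega$ consist of these two and $a+1$. Then $|\Omega_+|\in\{0,2\}$, so $g$ vanishes. This proves the claim.

Thus the factor multiplying $z_{a,x}$ in \eqref{eq:entry} is a nonzero rational function of the $D_i$. For generic $D_i$ these factors are nonzero for all chords simultaneously, and the lemma follows.
\end{proof}

\subsection{The case \texorpdfstring{$(3,4)$}{(3,4)}}

For odd $n$, the condition $m\ge1$ fails only when $k=n=3$. Here we use the tuple given in \cite[proof of Theorem 4.1]{LTZ}, and check that it is good in every characteristic.

\begin{lemma}\label{lem:34}
The tuple $A_1=E_{1,1}$, $A_2=E_{0,2}+E_{2,1}+E_{3,0}$, $A_3=E_{0,1}+E_{1,3}$ is good for $(3,4)$.
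\end{lemma}

\begin{proof}
Give the vertices $0,1,2,3$ the weights $0,1,3,2$ in $\mathbb{Z}/5\mathbb{Z}$. Let the degree of $E_{a,b}$ be the weight of $b$ minus the weight of $a$, and let $\mathcal{T}_i$ be the part of degree $i$. The matrices $A_1,A_2,A_3$ have degrees $0,3,1$, so $w_{\bA}$ pairs $\mathcal{T}_i$ only with $\mathcal{T}_{1-i}$. The blocks on $\mathcal{T}_0\times\mathcal{T}_1$, $\mathcal{T}_2\times\mathcal{T}_4$ and $\mathcal{T}_3\times\mathcal{T}_3$ contain the submatrices
\[
\begin{array}{c|cc}
&E_{1,3}&E_{3,2}\\\hline
E_{0,0}&\pm1&0\\
E_{2,2}&0&\pm1
\end{array}
\qquad
\begin{array}{c|ccc}
&E_{1,0}&E_{3,1}&E_{2,3}\\\hline
E_{2,0}&\pm1&0&0\\
E_{0,3}&*&\pm1&0\\
E_{1,2}&*&*&\pm1
\end{array}
\qquad
\begin{array}{c|c}
&E_{3,0}\\\hline
E_{2,1}&\pm1
\end{array}
\]
Indeed, for each entry marked $0$, no choice of one matrix unit from $A_2$ and one from $A_3$ gives a graph with an Eulerian circuit. Each of the six entries marked $\pm1$ comes from a single circuit. In order, their vertex sequences are
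\[
001130,\quad221132,\quad201102,\quad031130,\quad123011,\quad211302.
\]
Since $w_{\bA}$ is alternating, its rank is at least $2\cdot2+2\cdot3+2=12$. So the nullity is at most $4=\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:next}}

\begin{proof}[Proof of Theorem \ref{thm:next}]
Suppose that $n$ is even. By Theorem \ref{thm:boundary} and Lemma \ref{lem:PQ}, there is a good tuple $\bA$ for $(k,n)$ with $P$ invertible. By Lemma \ref{lem:block}, the nullity of $L_{\tilde{\bA}}$ is $\kappa+1=\kappa+\varepsilon_{n+1}$.

Suppose that $n$ is odd. By Lemma \ref{lem:34}, we may assume $m\ge1$. Choose a good tuple $\bA\in\mathcal{H}$ satisfying the conclusion of Lemma \ref{lem:detect}. The form $w_{\bA}$ is alternating and $\dim\mathcal{C}=n(n-2)$ is odd, so some nonzero $Z\in\mathcal{C}$ is orthogonal to $\mathcal{C}$. By Lemma \ref{lem:triangular}, $Z$ is also orthogonal to $\mathcal{B}$. Hence $Z\in\ker L_{\bA}$.

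Choose $\alpha,\beta$ with $\Phi_{\alpha\beta}(Z)\ne0$, and then $u,v$ with $v\,\Phi_{\alpha\beta}(Z)\,u\ne0$. By Lemma \ref{lem:Phi}, $\rank\Psi=1$. Lemma \ref{lem:perturb} now gives a tuple in $\Mat_{n+1}(K)^k$ with nullity at most $(\kappa+1)+1-1=\kappa+1$. This nullity is even and at least $\kappa$ by Corollary \ref{cor:lower}, so it equals $\kappa$.
\end{proof}

\section{Dimension extensions}

We return to arbitrary $k$ and $n$ with $2\le k\le2n-2$. In the setting of Subsection \ref{subsec:block}, we perturb only the last entry, taking
\[
\mathbf{N}=(0,\dots,0,N),\qquad N=\begin{pmatrix}0&U\\V&0\end{pmatrix}.
\]
Then $L_2=0$, and $L_1$ is the operator of the tuple $(\tilde A_1,\dots,\tilde A_{k-1},N)$.

\begin{lemma}\label{lem:L1}
For $Z\in\mathcal{S}$, $U'\in\mathcal{U}$ and $V'\in\mathcal{V}$, we have
\[
L_1(Z)=\begin{pmatrix}0&QUZ\\-ZVQ&0\end{pmatrix},\qquad\pi L_1(U')=(-1)^{k-1}VQU',\qquad\pi L_1(V')=(-1)^kV'QU.
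\]
\end{lemma}

\begin{proof}
For $i<k$, the matrix $\tilde A_i$ annihilates $Z$ on both sides. So a nonzero monomial of $L_1(Z)$ ends with $NZ$ or begins with $ZN$, and these two types sum to $QUZ$ and $-ZVQ$. A monomial of $L_1(U')$ contributes to $\mathcal{S}$ only if it begins with $N$ and ends with $U'$. A monomial of $L_1(V')$ does so only if it begins with $V'$ and ends with $N$. The signs come from moving $N$ past $k-1$ factors and $V'$ past $k$ factors, respectively.
\end{proof}

\begin{proposition}\label{prop:plus-one}
Let $k$ be even and $p\ne2$. If there is a good tuple for $(k,n)$, then there is one for $(k,n+1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:PQ}, choose a good tuple with $P$ and $Q$ invertible. Take $d=1$ and $\Theta=0$. Then $L_0$ is invertible on $\mathcal{U}\oplus\mathcal{V}$, and for $1\in\mathcal{S}=K$, Lemmas \ref{lem:block} and \ref{lem:L1} give
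\[
L_0^{-1}L_1(1)=\begin{pmatrix}0&P^{-1}QU\\-VQP^{-1}&0\end{pmatrix},\qquad\Psi(1)=2VQP^{-1}QU.
\]
The last expression is nonzero for suitable $U$ and $V$. By Lemma \ref{lem:perturb}, some tuple in $\Mat_{n+1}(K)^k$ has nullity at most $k+1-1=k$, and it is good by Corollary \ref{cor:lower}.
\end{proof}

The next proof is that of \cite[Section 5]{LTZ}, adapted to our setting. Lemma \ref{lem:PQ} supplies the nondegeneracy it needs in every characteristic.

\begin{proposition}\label{prop:plus-two}
In the alternating case, if there is a good tuple for $(k,n)$, then there is one for $(k,n+2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:PQ}, choose a good tuple with $P$ and $Q$ invertible and linearly independent. Put $\theta_1=0$, and choose $\theta_2\ne0$ with $P-\theta_2Q$ invertible. Take $d=2$ and $\Theta=\diag(\theta_1,\theta_2)$, and let $F_1,F_2$ be the diagonal matrix units of $\Mat_2(K)$. Since $(-1)^k=-1$ in $K$, Lemma \ref{lem:block} gives
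\[
L_0^{-1}(U')=\sum_{i=1}^2(P-\theta_iQ)^{-1}U'F_i,\qquad L_0^{-1}(V')=-\sum_{i=1}^2F_iV'(P-\theta_iQ)^{-1}.
\]
Set $G_i=Q(P-\theta_iQ)^{-1}Q$ and $C_i=VG_iU$. By Lemma \ref{lem:L1},
\[
\Psi(Z)=\sum_{i=1}^2(F_iZC_i-C_iZF_i)\qquad(Z\in\mathcal{S}).
\]
The matrices $P$ and $P-\theta_2Q$ are not proportional, so $G_1^{-1}G_2$ is not scalar. Hence there is a column $u\in K^n$ such that $G_1u$ and $G_2u$ are independent. Take $U=(u,u)$, and choose $V$ with $V(G_1u,G_2u)=I_2$. Then
\[
C_1=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad C_2=\begin{pmatrix}0&0\\1&1\end{pmatrix},\qquad\Psi\begin{pmatrix}z_{11}&z_{12}\\z_{21}&z_{22}\end{pmatrix}=\begin{pmatrix}-z_{21}&z_{11}\\z_{22}&-z_{12}\end{pmatrix}.
\]
Thus $\rank\Psi=4$ in every characteristic. By Lemma \ref{lem:perturb}, some tuple in $\Mat_{n+2}(K)^k$ has nullity at most $\kappa+\varepsilon_n=\kappa+\varepsilon_{n+2}$, and it is good by Corollary \ref{cor:lower}.
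\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k\ge2$, and let $n_0$ be the least integer with $k\le2n_0-2$. Then $k\in\{2n_0-3,2n_0-2\}$, so Theorem \ref{thm:boundary} provides a good tuple for $(k,n_0)$. If $k$ is even and $p\ne2$, Proposition \ref{prop:plus-one} gives a good tuple for every $n\ge n_0$. In the alternating case, Theorem \ref{thm:next} gives one for $(k,n_0+1)$, and Proposition \ref{prop:plus-two} then gives one for every $n\ge n_0$. By Corollary \ref{cor:lower}, the generic nullity is $\kappa+\varepsilon_n$, which is \eqref{eq:main}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} applies to finite fields, with the generic nullity defined by indeterminates as in the introduction. If $K$ is finite and $|K|\ge n^2$, the generic value is also attained by a tuple with entries in $K$. Indeed, the generic matrix of $L_{\bA}$ has a nonzero minor of size $n^2-\kappa-\varepsilon_n$. This minor has degree less than $n^2$ in each variable, so it does not vanish at every $K$-point. We do not determine whether the generic value is attained over each smaller field.
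\end{remark}

\end{document}
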